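\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}

\newenvironment{proof}{\par\noindent{ Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}
\title{A short proof of a simplicity criterion for solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ced\'o and Okni\'nski attached an involutive non-degenerate
set-theoretic solution of the Yang-Baxter equation to every even map
from an abelian group $A$ to itself, and determined when it is simple
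if $A$ is finite. A short proof of their criterion is given, based on
a single centralizer in the permutation group of an epimorphic image.
The proof is valid for infinite $A$ as well. The method is then
applied to the solutions twisted by an automorphism of $A$, which
answers a later question of the same authors.
\end{abstract}

\section{Introduction}

The equation named after Yang \cite{Yang} and Baxter \cite{Baxter}
came from physics, and its set-theoretic form was proposed by Drinfeld
\cite{drinfeld}. In this form one looks for a non-empty set $X$ and a
map $r\colon X\times X\to X\times X$ satisfying
$$(r\times\id_X)(\id_X\times r)(r\times\id_X)
=(\id_X\times r)(r\times\id_X)(\id_X\times r).$$
The algebraic theory of the involutive non-degenerate solutions goes
back to Gateva-Ivanova and Van den Bergh \cite{GIVdB} and to Etingof,
Schedler and Soloviev \cite{ESS}. Simple solutions matter in this
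theory because the finite indecomposable solutions are built from them
by dynamical extensions \cite{CCP,V}.

Extending \cite{CO21}, Ced\'o and Okni\'nski \cite{CO22} constructed a
solution $(A^2,r)$ from an abelian group $A$ and a family
$(j_a)_{a\in A}$ in $A$ with $j_a=j_{-a}$. They also defined subgroups
$V_d$ of $A$, and their main theorem \cite[Theorem 3.6]{CO22} says
that, for a finite nonzero $A$, the solution is simple if $V_d=A$ for
all $d\neq 0$. Their proof examines the fibres of an epimorphism in
two cases. One case is an induction along a chain of subgroups. The
other uses the fact that all fibres have the same finite size
\cite[Lemma 1]{CCP}, followed by a detailed analysis of elements of
order two. In \cite{CO24} they adapted this proof to solutions twisted
by an automorphism $t$ of $A$, assuming that $|A|$ or the order of $t$
is odd, and asked whether that assumption can be dropped.

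Our purpose is to give a much shorter proof. We never describe the
fibres. The permutation group of $(A^2,r)$ is generated by a commuting
family $\mu_a$ and by translations $\tau_b$ which permute this family.
Given an epimorphism that is not injective, we look at the elements
$b$ for which $\tau_b$ and $\mu_0$ commute on the image. They form a
nonzero subgroup, and the hypothesis forces it to be $A$. No counting
is involved, so $A$ may be infinite.

Passing from an epimorphism of solutions to the induced map of
permutation groups is a standard device. It underlies the general
characterizations of finite simple solutions by Castelli \cite{Cast}
and by Colazzo, Jespers, Kubat and Van Antwerpen \cite{CJKV}; see also
Bonatto and Castelli \cite[Section 1]{BC}. For $A=\Z/(p)$, $p$ prime,
the decomposition of the permutation group into an abelian normal
subgroup and a group of translations appears in the classification of
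Dietzel, Properzi and Trappeniers \cite[Section 3]{DPT}. None of these
characterizations or classifications is used below.

Section \ref{prelim} fixes the terminology. Section \ref{criterion}
proves both directions of the criterion; the new proof of
\cite[Theorem 3.6]{CO22} is that of Theorem \ref{main}. Section
\ref{twisted}, which is not needed for this proof, treats the twisted
solutions and answers \cite[Question 3.6]{CO24} affirmatively.

\section{Preliminaries}\label{prelim}

Write $r(p,q)=(\sigma_p(q),\gamma_q(p))$ for $p,q\in X$. One calls $r$
involutive if $r^2=\id$, and non-degenerate if every $\sigma_p$ and
every $\gamma_q$ is a permutation of $X$.

\bigskip
\noindent{\bf Convention.} All solutions of the Yang-Baxter equation
(YBE) in this paper are set-theoretic, involutive and non-degenerate.
They need not be finite.

\bigskip
In a solution one has $\gamma_q(p)=\sigma^{-1}_{\sigma_p(q)}(p)$.
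Conversely, suppose that permutations $\sigma_p$ of $X$ are given and
that the maps $\gamma_q$ defined by this formula are bijective. By
\cite[Proposition 2]{CJO}, $(X,r)$ is then a solution exactly when
\begin{equation}\label{cycle}
\sigma_p\sigma_{\sigma_p^{-1}(q)}=\sigma_q\sigma_{\sigma_q^{-1}(p)}
\qquad\mbox{for all } p,q\in X.
\end{equation}
We write $\gr(S)$ for the subgroup generated by a set $S$. The
permutation group of $(X,r)$ is
$\G(X,r)=\gr(\sigma_p\mid p\in X)\subseteq\Sym_X$.

Let $(Y,s)$ be another solution, with permutations $\sigma'_y$ in
place of the $\sigma_p$. An epimorphism $f\colon(X,r)\to(Y,s)$ is a
surjective map with $f\sigma_p=\sigma'_{f(p)}f$ for all $p\in X$. It
is an isomorphism if it is also injective.

\begin{definition}
A solution $(X,r)$ with $|X|>1$ is simple if every epimorphism from
$(X,r)$ onto a solution is injective or constant.
\end{definition}

An epimorphism $f$ also satisfies
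$f\sigma_p^{-1}=(\sigma'_{f(p)})^{-1}f$. Taking products, we find for
each $g\in\G(X,r)$ a permutation $\bar g$ of $Y$ with $fg=\bar gf$. It
is unique because $f$ is surjective. Thus $g\mapsto\bar g$ is a group
homomorphism, and
\begin{equation}\label{bar}
f(p)=f(q)\quad\Longrightarrow\quad\bar\sigma_p=\bar\sigma_q .
\end{equation}

\section{The criterion for simplicity}\label{criterion}

Fix an abelian group $A$ and a family $(j_a)_{a\in A}$ of elements of
$A$ with $j_a=j_{-a}$ for all $a$. The solution $(A^2,r)$ of
\cite[Section 3]{CO22} is given by
$$\sigma_{(a,b)}(x,y)=(x+b,\;y-j_{x+b-a}).$$
Define permutations of $A^2$ by
$$\mu_a(x,y)=(x,\;y-j_{x-a}),\qquad \tau_b(x,y)=(x+b,\;y).$$
Directly from these formulas,
\begin{equation}\label{rel}
\sigma_{(a,b)}=\mu_a\tau_b,\qquad \mu_a\mu_c=\mu_c\mu_a,\qquad
\tau_b\mu_a\tau_b^{-1}=\mu_{a+b}.
\end{equation}
In particular, $\mu_a=\sigma_{(a,0)}$ and
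$\tau_b=\mu_0^{-1}\sigma_{(0,b)}$ lie in $\G(A^2,r)$.

For completeness we check that $(A^2,r)$ is a solution. We have
\begin{equation}\label{formulas}
\begin{aligned}
\sigma_{(a,b)}^{-1}(x,y)&=(x-b,\;y+j_{x-a}),\\
\gamma_{(x,y)}(a,b)&=(a-y+j_{x+b-a},\;b+j_{x+b-a}),\\
\gamma_{(x,y)}^{-1}(a,b)&=(a+y-j_{x-y+b-a},\;b-j_{x-y+b-a}).
\end{aligned}
\end{equation}
For $p=(a,b)$ and $q=(x,y)$, the left side of (\ref{cycle}) equals
$\mu_a\mu_x\tau_{b+y+j_{x-a}}$, which is symmetric in $p$ and $q$.

For $d\in A$, following \cite{CO22}, put
$V_{d,1}=\gr(j_c-j_{c+d}\mid c\in A)$,
$$V_{d,i+1}=V_{d,i}+\gr(j_c-j_{c+v}\mid c\in A,\ v\in V_{d,i}),
\qquad V_d=\bigcup_{i\geq1}V_{d,i}.$$
Call a subgroup $U$ of $A$ \emph{stable} if $j_c-j_{c+u}\in U$ for all
$c\in A$ and $u\in U$. By construction, $V_d$ is the smallest stable
subgroup containing $V_{d,1}$. Hence a stable subgroup that contains
$d$ contains $V_d$.

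The necessity of the criterion is \cite[Theorem 3.5]{CO22}. The proof
given there uses the quotient $(A/V_d)^2$, together with a general
result on irretractability to exclude $V_d=\{0\}$. A slightly
different quotient makes that result unnecessary.

\begin{theorem}\label{necessary}
If $(A^2,r)$ is simple, then $V_d=A$ for every nonzero $d\in A$.
\end{theorem}

\begin{proof}
Let $V=V_d$ and $U=V+\gr(d)$. The elements $u$ such that
$j_c-j_{c+u}\in V$ for all $c\in A$ form a subgroup containing $V$ and
$d$. So the class of $j_c$ modulo $V$ depends only on the class of $c$
modulo $U$. Since $V\subseteq U$, the formula for $\sigma$ and the
formulas (\ref{formulas}) are well defined on $Y=A/U\times A/V$.
Therefore $r$ induces a non-degenerate map on $Y\times Y$, which
inherits involutivity and the YBE. The projection $A^2\to Y$ is an
epimorphism identifying $(d,0)$ with $(0,0)$. Hence $|Y|=1$, and so
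$V=A$.
\end{proof}

We come to the main result. For finite $A$ it is
\cite[Theorem 3.6]{CO22}.

\begin{theorem}\label{main}
Let $A$ be a nonzero abelian group, finite or infinite. If $V_d=A$ for
every nonzero $d\in A$, then $(A^2,r)$ is simple.
\end{theorem}

\begin{proof}
Let $f\colon(A^2,r)\to(Y,s)$ be an epimorphism that is not injective.
Consider the subgroup
$$P=\{b\in A\mid \bar\tau_b\mbox{ commutes with }\bar\mu_0\}.$$
By the last relation in (\ref{rel}), $\bar\mu_a=\bar\mu_{a'}$ if and
only if $a-a'\in P$. The key observation is that
\begin{equation}\label{key}
f(a,b)=f(a',b')\quad\Longrightarrow\quad b-b'\in P.
\end{equation}
Indeed, (\ref{bar}) gives
$\bar\mu_a\bar\tau_b=\bar\mu_{a'}\bar\tau_{b'}$, so
$\bar\tau_{b-b'}=\bar\mu_a^{-1}\bar\mu_{a'}$, and this commutes with
$\bar\mu_0$.

\emph{$P$ is nonzero.} Take distinct points with $f(a,b)=f(a',b')$. If
$b\neq b'$, apply (\ref{key}). If $b=b'$, then
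$\bar\mu_a=\bar\mu_{a'}$ by (\ref{bar}), so $0\neq a-a'\in P$.

\emph{$P$ is stable.} If $u\in P$, then $\bar\mu_{-u}=\bar\mu_0$.
Evaluating at $f(c,0)$ gives $f(c,-j_{c+u})=f(c,-j_c)$, so
$j_c-j_{c+u}\in P$ by (\ref{key}).

Thus $P$ contains $V_d=A$ for some $d\neq0$, and all the $\bar\mu_a$
are equal. Consequently, for all $x,y,c,c'\in A$,
$$f(x,y)=f\bigl(\mu_{x-c}^{-1}\mu_{x-c'}(x,y)\bigr)=f(x,\;y+j_c-j_{c'}).$$
The differences $j_c-j_{c'}$ generate $A$, since $V_d=A$ is generated
by some of them. So $f(x,y)$ does not depend on $y$. In particular
$f(0,x)=f(0,0)$, whence $\bar\tau_x=\id$ by (\ref{bar}). Finally,
$f(x,y)=f(x,0)=\bar\tau_x(f(0,0))=f(0,0)$, and $f$ is constant.
\end{proof}

Here are two infinite examples. For $A=\Z$, take $j_0=1$ and $j_a=0$
for $a\neq0$; this is the analogue of a family on $\Z/(m)$ used in
\cite[Section 3]{CO26}. Then $1=j_0-j_d\in V_d$ for every $d\neq0$, so
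the solution on $\Z^2$ is simple. For $A=\R$, take $j_a=|a|$. The
numbers $|c|-|c+d|$ fill the interval $[-|d|,|d|]$, which generates
$\R$ if $d\neq0$. Hence $\sigma_{(a,b)}(x,y)=(x+b,\,y-|x+b-a|)$
defines a simple solution on $\R^2$.

\section{Solutions twisted by an automorphism}\label{twisted}

Now let $t\in\Aut(A)$, and assume, besides $j_a=j_{-a}$, that
\begin{equation}\label{jt}
j_{ta}-j_0=t(j_a-j_0)\qquad\mbox{for all }a\in A.
\end{equation}
By \cite[Theorem 3.1]{CO24}, the permutations
$$\sigma_{(a,b)}(x,y)=(tx+b,\;t(y-j_{tx+b-a}))$$
define a solution $(A^2,r)$. In this setting $V_d$ denotes the
smallest stable subgroup containing all $j_c-j_{c+t^zd}$, for $c\in A$
and $z\in\Z$. So a stable subgroup $U$ with $tU=U$ and $d\in U$
contains $V_d$.

If $(A^2,r)$ is simple, then $V_d=A$ for all $d\neq0$
\cite[Theorem 3.4]{CO24}. The converse is proved in
\cite[Theorem 3.5]{CO24} when $A$ is finite and either $|A|$ or the
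order of $t$ is odd, and \cite[Question 3.6]{CO24} asks for it for all
finite nonzero $A$. We again use commutation in the permutation group,
now in the form familiar from normal subgroups of wreath products.

\begin{theorem}\label{twist}
Let $A$ be a nonzero abelian group, finite or infinite, and let $t$
and $(j_a)_{a\in A}$ be as above. If $V_d=A$ for every nonzero
$d\in A$, then $(A^2,r)$ is simple.
\end{theorem}

\begin{proof}
Let $f$ be an epimorphism from $(A^2,r)$ that is not injective, and
let $\G=\G(A^2,r)$. The group $N=\{g\in\Sym_{A^2}\mid fg=f\}$ is
normalized by $\G$. Let $K$ be the subgroup of those $(u,v)\in A^2$
for which translation by $(u,v)$ lies in $N$, and let
$W=\{w\in A\mid(0,w)\in K\}$. We have
$$\sigma_{(a,b)}^{-1}(x,y)=(t^{-1}(x-b),\;t^{-1}y+j_{x-a}),\qquad
\tau_b=\sigma_{(0,0)}^{-1}\sigma_{(0,tb)}\in\G,$$
and
\begin{equation}\label{quot}
\sigma_{(a,b)}\sigma_{(a',b')}^{-1}(x,y)
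=(x+b-b',\;y+t(j_{x-a'}-j_{x+b-b'-a})).
\end{equation}
By (\ref{bar}), the map (\ref{quot}) lies in $N$ whenever
$f(a,b)=f(a',b')$. We need two more facts.

First, call a map $(x,y)\mapsto(x,y+\varphi(x))$ vertical. If it lies
in $N$, then conjugation by $\tau_c$ gives
$f(x,y)=f(x,y+\varphi(x+c))$ for all $x,y,c$. Hence
$\varphi(A)\subseteq W$.

Second, put $h(u)=j_u-j_0$. Suppose that $(u,v)\in K$ and that
$j_{x+u}-j_x=h(u)$ for all $x$. By (\ref{jt}), the conjugates of this
translation by $\sigma_{(0,0)}$ and by its inverse are again
translations, and we get
\begin{equation}\label{conj}
(tu,\;tv-t^2h(u))\in K,\qquad (t^{-1}u,\;t^{-1}v+h(u))\in K.
\end{equation}
For $u=0$ this shows that $tW=W$.

\emph{Suppose that $W\neq\{0\}$.} For $w\in W$ we have
$f(0,tw)=f(0,w)=f(0,0)$, so $N$ contains $\tau_w$ and
$\sigma_{(0,w)}\sigma_{(0,0)}^{-1}$. By (\ref{quot}), it contains the
vertical map with $\varphi(x)=t(j_x-j_{x+w})$. Hence $W$ is stable,
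and so $W=A$. Then $K$ contains $(0,w)$ and $(w,0)$ for all $w\in A$,
and $f$ is constant.

\emph{Suppose that $W=\{0\}$.} We shall reach a contradiction. The
identity is now the only vertical map in $N$. Let $H$ be the group of
all maps $(x,y)\mapsto(x+c,y+\varphi(x))$. Commutators in $H$ are
vertical, so $N\cap H$ commutes elementwise with $\G\cap H$.
Commutation with all $\tau_c$ shows that $N\cap H$ consists of
translations. Commutation with $\sigma_{(c,0)}\sigma_{(0,0)}^{-1}$
gives $j_{x+u}-j_{x+u-c}=j_x-j_{x-c}$ for $(u,v)\in K$. Taking $c=x$,
we obtain
\begin{equation}\label{affine}
j_{x+u}-j_x=h(u)\qquad\mbox{for all }(u,v)\in K,\ x\in A.
\end{equation}

Let $B$ be the group of first coordinates of elements of $K$. If
$f(a,b)=f(a',b')$, then (\ref{quot}) is a translation in $N$, so
$b-b'\in B$. If moreover $b=b'$, then (\ref{quot}) is the identity. In
that case $a-a'$ is a period of $j$, and by (\ref{jt}) so is every
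$t^z(a-a')$; thus $V_{a-a'}=\{0\}$ and $a=a'$. As $f$ is not
injective, it follows that $B\neq\{0\}$. It also follows that
$K\subseteq B\times B$, because $f(u,v)=f(0,0)$ for $(u,v)\in K$. Now
(\ref{conj}) gives $tB=B$ and $h(B)\subseteq B$. By (\ref{affine}),
$B$ is stable, and therefore $B=A$.

So $h$ is additive by (\ref{affine}), and it commutes with $t$ by
(\ref{jt}). Moreover $2h=0$ because $j$ is even, and $h\neq0$ because
$V_d\neq\{0\}$ for $d\neq 0$. Let $R$ be the commutative subring of
$\End(A)$ generated by $t$, $t^{-1}$ and $h$. Every $R$-submodule $U$
of $A$ is stable and satisfies $tU=U$. Hence $A$ is a faithful simple
$R$-module, and $R$ is a field, of characteristic $2$. A field that is
finitely generated as a ring is finite, by a standard form of the
Nullstellensatz \cite[Chapter 7, Exercise 6]{AM}. Thus $t$ has odd
order $n$. Applying the first formula of (\ref{conj}) $n$ times to
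$(u,v)\in K$, we get
$$(t^nu,\;t^nv-nt^{n+1}h(u))=(u,\;v-th(u))\in K.$$
Hence $th(u)\in W=\{0\}$ for every $u\in B=A$. This contradicts
$h\neq0$.
\end{proof}

\end{document}
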